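# The exact relational width of templates of bounded strict width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much local consistency is needed to solve the Constraint Satisfaction Problem (CSP) over an infinite template of bounded strict width. Let $\mathbb B$ be a homogeneous structure that is $k$-homogeneous and $\ell$-bounded, with $k\ge2$. We prove that every first-order reduct of $\mathbb B$ of bounded strict width has relational width $(k,\max(k+1,\ell))$, whatever the arity of its near unanimity polymorphisms. For reducts that name all orbits of $k$-tuples, and optimal $k$ and $\ell$, neither parameter can be lowered. This answers a question of Wrona, whose published answers cover only special classes of structures $\mathbb B$.

The proof adapts the method of patterns and loop lemmata developed by Barto, Kozik, Tan and Valeriote for sensitive instances. Its main new ingredient is a loop lemma that needs no idempotency and detects the symmetry of a relation on tuples one coordinate at a time.

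## 1 Introduction

Local consistency algorithms inspect a bounded number of variables at a time, and their cost depends on that number. For finite templates, Barto [2] proved that if some level of consistency decides the CSP, then so does the level $(2,3)$. For infinite templates the necessary level depends on the underlying structure. We compute it for templates with the following kind of symmetry.

**Definition 1.** A structure $\mathbb A$ has *local near unanimity polymorphisms of arity $n\ge3$* if for every finite $F\subseteq A$ there is an $n$-ary polymorphism $\nu$ with
$$\nu(b,a,\dots,a)=\dots=\nu(a,\dots,a,b)=a\qquad\text{for all }a,b\in F.$$

Bodirsky and Dalmau [5], extending a theorem of Feder and Vardi [8], proved that an $\omega$-categorical template has *bounded strict width* exactly when it has such polymorphisms of some arity. We use this as the definition.

### 1.1 CSP viewpoint

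A relation is *invariant* if all polymorphisms of $\mathbb A$ preserve it. For $\omega$-categorical $\mathbb A$, these are the primitive positive definable relations [6].

**Definition 2.** An *instance* over $\mathbb A$ consists of a finite set $V$ of variables and finitely many *constraints*. A constraint is an invariant relation $C\subseteq A^U$, where $U\subseteq V$ is its *scope*. A *solution* is a map $V\to A$ whose restriction to each scope lies in the corresponding constraint.

For $\kappa\le\lambda$, the instance is *$(\kappa,\lambda)$-minimal* if

- no constraint is empty;
- every set of at most $\lambda$ variables lies in some scope; and
- any two constraints have the same projection onto each set of at most $\kappa$ common variables.

The template has *relational width $(\kappa,\lambda)$* if every $(\kappa,\lambda)$-minimal instance has a solution. It has *bounded width* if this holds for some $\kappa,\lambda$.

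Relational width $(\kappa,\lambda)$ implies that the $(\kappa,\lambda)$-minimality algorithm decides $\mathsf{CSP}(\mathbb A)$. Local near unanimity polymorphisms of arity $n$ give relational width $(n-1,n)$, by the classical arguments of [1, 8] (see [5]). This bound grows with $n$.

**Definition 3.** Let $\mathbb B$ be a countable homogeneous structure in a finite relational signature. It is *$k$-homogeneous* if the orbit of each tuple under $\operatorname{Aut}(\mathbb B)$ is determined by the orbits of its $k$-subtuples. It is *$\ell$-bounded* if a finite structure embeds into $\mathbb B$ whenever all its substructures of size at most $\ell$ do. A *first-order reduct* of $\mathbb B$ is a structure on the same set whose relations are first-order definable in $\mathbb B$.

Every finitely bounded homogeneous structure has such parameters. For example, $(\mathbb Q;<)$ has $k=2$ and $\ell=3$, and the homogeneous $K_m$-free graph has $k=2$ and $\ell=m$.

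Wrona [20, Question 2] asked for the exact relational width of the reducts of finitely bounded homogeneous structures that have bounded strict width. The value $(k,\max(k+1,\ell))$ has been obtained for first-order expansions of

- homogeneous graphs [20];
- liberal binary cores [21];
- symmetric binary cores with free amalgamation [22]; and
- $k$-neoliberal structures with finite duality, by Nagy and Pinsker [15] (see also [16]).

These results restrict the shape of the forbidden substructures or the automorphism group. Mottet, Nagy, Pinsker and Wrona [14] obtain bounds for arbitrary $k$-homogeneous $\ell$-bounded structures, but they assume suitable *canonical* polymorphisms, which already fail to exist for $(\mathbb Q;<)$. We answer the question without such assumptions.

**Theorem 4.** Let $k\ge2$, let $\mathbb B$ be $k$-homogeneous and $\ell$-bounded, and let $\mathbb A$ be a first-order reduct of $\mathbb B$ of bounded strict width.

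1. $\mathbb A$ has relational width $(k,\max(k+1,\ell))$.
2. Suppose also that the relations of $\mathbb B$ have arity at most $k$, that $\mathbb B$ is neither $(k-1)$-homogeneous nor $(\ell-1)$-bounded, and that every orbit of $k$-tuples is a relation of $\mathbb A$. Then $\mathbb A$ has relational width $(\kappa,\lambda)$ if and only if $\kappa\ge k$ and $\lambda\ge\max(k+1,\ell)$.

### 1.2 Algebraic viewpoint

Our starting point is the work of Barto, Kozik, Tan and Valeriote [4] on near unanimity algebras of arbitrary size. They unfold an instance into tree-shaped *patterns* and then glue vertices back together. For one gluing, they chain copies of a pattern and regard realizations of the chain as walks in a binary relation. A near unanimity operation passes from one walk to another, one argument at a time, and this produces a closed walk. A loop lemma based on that of Olšák [19] then turns the closed walk into a loop.

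The last step needs idempotency. As noted in [4], it fails for the infinite clique. The passage between walks, however, uses the identities on finitely many elements only. We develop this part of the method into two loop lemmata for relations $R$ with $R\circ R=R$, and use them to close all *long* cycles of a pattern. Short cycles are avoided by a Ramsey construction in the style of [10, 18].

The first lemma is what makes the bound exact. A $(k,k+1)$-minimal instance does not compare two disjoint $k$-tuples of variables across constraints. A cycle of constraints overlapping in $k$-tuples might therefore force some quantity to increase strictly. Theorem 9 shows that any such increase is visible on single variables, where $(2,3)$-minimality excludes it.

### 1.3 Structure of the paper

Section 2 states the upper bound in its full strength, and Section 3 proves the lower bound. Section 4 contains the loop lemmata. Section 5 proves the upper bound, and Section 6 concludes. The appendices prove three statements that adapt known arguments.

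## 2 Details of the CSP viewpoint

Near unanimity operations enter the proof only through bounded width and through a local form of the directed Jónsson terms of [13].

**Definition 5.** A structure has *local directed Jónsson polymorphisms* if there is an $n$ such that, for every finite $F$, some ternary polymorphisms $d_0,\dots,d_{n-1}$ satisfy on $F$
$$d_0(x,x,z)=x,\quad d_j(x,z,z)=d_{j+1}(x,x,z),\quad d_{n-1}(x,z,z)=z,\quad d_j(x,y,x)=x.\tag{J}$$

If $\nu$ is as in Definition 1, then the operations $d_j(x,y,z)=\nu(x,\dots,x,y,z,\dots,z)$, with $j$ copies of $z$, satisfy (J). So the next theorem applies to every $\omega$-categorical template of bounded strict width. Call a set of at most $k$ variables a *face*.

**Theorem 6.** Let $\mathbb A$ have bounded width and local directed Jónsson polymorphisms, and let $G\le\operatorname{Aut}(\mathbb A)$ be oligomorphic. Let $k\ge2$. In every $(k,k+1)$-minimal instance one can choose a tuple $c_C$ from each constraint $C$ so that, for every face contained in the scopes of $C$ and $C'$, the restrictions of $c_C$ and $c_{C'}$ to that face lie in the same $G$-orbit.

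**Theorem 7.** Let $k\ge2$ and let $\mathbb B$ be $k$-homogeneous and $\ell$-bounded. Every first-order reduct of $\mathbb B$ with bounded width and local directed Jónsson polymorphisms has relational width $(k,\max(k+1,\ell))$.

Theorem 6 is proved in Section 5. Theorem 7 follows from it, with $G=\operatorname{Aut}(\mathbb B)$, by a known lifting argument given in Appendix A. Theorem 7 contains Theorem 4(1), and hence the "if" direction of Theorem 4(2).

In Sections 4 and 5 we fix $\mathbb A$, $G$ and $n$ as in Theorem 6 and Definition 5. A *sort* is the quotient of an invariant relation by an invariant equivalence relation. Polymorphisms act on sorts and on their finite products. We use three facts without further comment.

- A finite product of sorts carries only finitely many relations preserved by $G$. The same holds for the pointwise stabilizer in $G$ of a finite set.
- Invariant relations are closed under primitive positive definitions and unions of chains. Every invariant binary relation $S$ has a power $R$ with $R\circ R=R$. If $S\subseteq S\circ S$, then the transitive closure of $S$ is a power of $S$.
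- Given finitely many elements of sorts, we can choose the $d_j$ so that (J) holds on them.

## 3 Constructing unsolvable instances

*Proof of the "only if" direction of Theorem 4(2).* Every orbit of $\operatorname{Aut}(\mathbb B)$ is primitive positive definable from the orbits of $k$-tuples, so it may serve as a constraint. Since $\mathbb B$ is $k$-homogeneous but not $(k-1)$-homogeneous, there are $k$-tuples $a,b$ in different orbits whose corresponding $(k-1)$-subtuples lie in equal orbits.

Suppose $\kappa<k$. Impose both the orbit of $a$ and the orbit of $b$ on the same $k$ variables. This instance is $(\kappa,\lambda)$-minimal and has no solution.

Suppose $\kappa=\lambda=k$. Take variables $x,y,z_2,\dots,z_k$. Impose the orbit of $a$ on $(x,z_2,\dots,z_k)$ and the orbit of $b$ on $(y,z_2,\dots,z_k)$. For each $i\ge2$, impose on all variables but $z_i$ the orbit of the assignment $x,y\mapsto a_1$, $z_j\mapsto a_j$. This instance is $(k,k)$-minimal. A solution would identify $x$ and $y$, putting $a$ and $b$ in one orbit.

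Finally, suppose $k\le\kappa\le\lambda<\ell$. There is a structure $\mathbb F$ of size $\ell$ that does not embed into $\mathbb B$, although all its proper substructures do. For each $U\subseteq F$ of size at most $\lambda$, impose the orbit consisting of the embeddings of $\mathbb F[U]$. This instance is $(\kappa,\lambda)$-minimal, and a solution would embed $\mathbb F$. ∎

## 4 New loop lemmata

For a set $J$ of coordinates, $\eta_J$ is the relation of agreement on $J$. We write $\eta_v$ for $\eta_{\{v\}}$. When a relation $R$ is fixed, $a\to b$ means $(a,b)\in R$, and a *walk* is a sequence $a_1\to a_2\to\cdots$. If $R\circ R=R$, then $\to$ is transitive, and every arrow can be subdivided into a walk of any length.

We begin with Jónsson's classical argument [12].

**Lemma 8.** Let $\alpha$ be an invariant equivalence relation and $\beta_1,\dots,\beta_p$ reflexive invariant relations on an invariant set. If $(a,b)\in\alpha$ and there is a chain from $a$ to $b$ with steps in the $\beta_i$, then there is one with steps in the $\alpha\cap\beta_i$. In particular, invariant equivalence relations form a distributive lattice.

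It suffices to assume invariance under the polymorphisms that are idempotent on a given finite set.

*Proof.* Choose the $d_j$ for the elements of the chain and the given finite set. Apply $d_j(a,\cdot,b)$ to the chain for $j=0,\dots,n-1$. By (J), the resulting chains concatenate to a chain from $a$ to $b$. Each $d_j(a,y,b)$ is $\alpha$-related to $d_j(a,y,a)=a$. ∎

**Theorem 9.** Let $D$ be an invariant subset of a product of sorts indexed by a finite set $U$. Let $R\subseteq D^2$ be invariant and subdirect, with $R\circ R=R$. Suppose that for every $v\in U$ the transitive closure of $R\circ\eta_v\circ R$ contains $R^{-1}$. Then $R$ is an equivalence relation on $D$.

*Proof.* It suffices to prove symmetry. For $J\subseteq U$, a *$J$-pair* consists of walks $f,g$ indexed by the same finite set of at least two *times*, such that

- $g_s\to f_t$ whenever $s<t$;
- $f_s\not\to g_t$ for all $s,t$;
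- $f_t$ and $g_t$ agree on $J$ for all $t$.

Suppose $b\to a$ but $a\not\to b$. A walk starting at $a$ and a walk ending at $b$ form an $\emptyset$-pair, so there are arbitrarily long $\emptyset$-pairs. There is no $U$-pair, since it would give $f_s=g_s\to g_t$. Choose a maximal $J$ admitting arbitrarily long pairs, and take $v\notin J$. We construct arbitrarily long $(J\cup\{v\})$-pairs.

**Claim.** For every $m$, each sufficiently long $J$-pair $(f,g)$ has a set of $m$ times on which there are a $J$-pair $(f,g')$ and elements $X_t,Y_t\in D$ with the following properties. The elements $X_t$ and $Y_t$ agree on $J\cup\{v\}$, and for $s<t<u$,
$$f_s\to X_t\to f_u,\qquad g_s\to Y_t\to g'_u.$$

To prove the claim, put $S=R\circ\eta_v\circ R$. We have $S\subseteq S\circ S$, so its transitive closure is $S^r$ for some $r$ independent of the pair. Choose a successor $\top$ of the last $f_t$ and a predecessor $\bot$ of the first $g_t$. Then $\bot\to\top$, and hence $(\top,\bot)\in S^r$.

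Subdividing arrows in a witnessing chain, we obtain walks $w^0=f,w^1,\dots,w^r=g$, indexed by our times, and elements $p_i,q_i$ for $1\le i\le r$, such that
$$w^{i-1}_t\to p_i,\qquad (p_i,q_i)\in\eta_v,\qquad q_i\to w^i_t\qquad\text{for all }t.$$
Choose the $d_j$ for all these elements, together with one predecessor and one successor of each. Let $z$ be any $w^i_t$, $p_i$ or $q_i$, with predecessor $z^-$ and successor $z^+$. For $s<t<u$,
$$g_s=d_j(g_s,z^-,g_s)\to d_j(f_t,z,g_t)\to d_j(f_u,z^+,f_u)=f_u.\tag{1}$$
Moreover, $d_j(f_t,z,g_t)$ agrees with $f_t$ on $J$.

Consider the walks $o^{j,i}_t=d_j(f_t,w^i_t,g_t)$. By Ramsey's theorem, pass to a large set of times on which, for each $j,i$, the statement $f_s\to o^{j,i}_t$ has the same truth value for all $s<t$. Call $o^{j,i}$ *high* if this value is true.

By (J), we have $o^{0,0}=f$, $o^{j,r}=o^{j+1,0}$ and $o^{n-1,r}=g$. The walk $f$ is high and $g$ is not. So for some $j,i$ the walk $o^{j,i-1}$ is high and $o^{j,i}$ is not. Put
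$$g'=o^{j,i},\qquad X_t=d_j(f_t,p_i,g_t),\qquad Y_t=d_j(f_t,q_i,g_t).$$
By (1), transitivity and the fact that $g'$ is not high, $(f,g')$ is a $J$-pair. The elements $X_t,Y_t$ agree on $J\cup\{v\}$. The arrows $X_t\to f_u$ and $g_s\to Y_t$ come from (1), and $Y_t\to g'_u$ comes from $q_i\to w^i_u$. Finally, $f_s\to o^{j,i-1}_{s'}\to X_t$ whenever $s<s'<t$. Keeping every second time proves the claim.

Now apply the claim $M$ times in succession. On a common set of times $1,\dots,3M$ we get $J$-pairs $(f,g^0),\dots,(f,g^M)$, together with elements $X^i_t,Y^i_t$ from the $i$-th application. Put $X_i=X^i_{3i-1}$ and $Y_i=Y^i_{3i-1}$. Then
$$X_i\to f_{3i}\to X_{i+1},\qquad Y_i\to g^i_{3i}\to Y_{i+1},\qquad Y_i\to g^i_{3i}\to f_{3i+1}\to X_{i+1}.$$
An arrow $X_i\to Y_{i'}$ would give $f_{3i-2}\to g^{i'}_{3i'}$, which is impossible. Thus $(X,Y)$ is a $(J\cup\{v\})$-pair of length $M$. This contradicts the choice of $J$. ∎

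The second lemma says that a well-connected supply of loops allows us to pass between arbitrary walks.

**Theorem 10.** Let $R$ be an invariant binary relation on a product of sorts indexed by a finite set $B$. Suppose that $R\circ R=R$ and $R\subseteq\eta_Z$, where $Z\subseteq B$. Let $\Lambda$ be an invariant set of tuples $\lambda$ with $\lambda\to\lambda$. Assume the following for all $x\in B\setminus Z$ and all tuples $a,c$ that occur in $R$ and agree on $Z$.

1. Some member of $\Lambda$ agrees with $a$ at $x$.
2. If $\lambda,\lambda'\in\Lambda$ agree at $x$ with $a,c$ respectively, then there is a chain in $\Lambda$ from $\lambda$ to $\lambda'$ with steps in $R$ or $\eta_x$.

Then $a\to c'$ whenever $a\to a'$, $c\to c'$, and $a,c$ agree on $Z$.

*Proof.* We prove the following by downward induction on $J$, for $Z\subseteq J\subseteq B$:

> There is $m_J\ge2$ such that any walks $a,c$ with $m_J$ terms, agreeing on $J$ at each time, satisfy $a_1\to c_{m_J}$.

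The case $J=Z$ gives the theorem by subdividing arrows. For $J=B$, take $m_J=2$.

Let $x\notin J$ and $m=m_{J\cup\{x\}}$. The chains in (2) can be taken to have length at most some fixed $r\ge1$, since the powers of $R\circ\eta_x$ on $\Lambda$ stabilize. Take long walks $a,c$ agreeing on $J$. For each time $t$, choose $\varphi_t,\psi_t\in\Lambda$ agreeing at $x$ with $a_t,c_t$ respectively. Choose chains as in (2) between any two of these loops. Then choose the $d_j$ for all elements mentioned.

Fix $j$ and write $\langle y\rangle_t=d_j(a_t,y,c_t)$. For each of our tuples $y$, this agrees with $a_t$ on $J$. For a loop $\lambda$, the sequence $\langle\lambda\rangle$ is a walk. If $\lambda\to\lambda'$, then $\langle\lambda\rangle_t\to\langle\lambda'\rangle_{t+1}$. If $\lambda,\lambda'$ agree at $x$, the induction hypothesis gives $\langle\lambda\rangle_t\to\langle\lambda'\rangle_{t+m}$. Hence
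$$\langle\lambda\rangle_t\to\langle\lambda'\rangle_{t+rm}$$
for any $\lambda,\lambda'$ among the $\varphi$'s and $\psi$'s.

Take times $t_1,\dots,t_{2m}$ spaced $rm$ apart. Let $y_i=\langle\varphi_{t_i}\rangle_{t_i}$ for $i\le m$, and $y_i=\langle\psi_{t_i}\rangle_{t_i}$ for $i>m$. This is a walk. On $J\cup\{x\}$, its first half agrees with the walk $\langle a_{t_i}\rangle_{t_i}$ and its second half with the walk $\langle c_{t_i}\rangle_{t_i}$. By induction,
$$\langle a_{t_1}\rangle_{t_1}\to y_m\to y_{m+1}\to\langle c_{t_{2m}}\rangle_{t_{2m}}.$$
So we pass from the walk $d_j(a,a,c)$ to the walk $d_j(a,c,c)$ within $2rm^2$ steps. Doing this successively for $j=0,\dots,n-1$ leads from $a$ to $c$. ∎

## 5 Consistent instances are solvable

We prove Theorem 6. Fix a $(k,k+1)$-minimal instance. All constants in this section may depend on it. For a face $\bar x$, let $D_{\bar x}$ be the common projection of the constraints onto $\bar x$. We allow the empty face, and we read $D_{xx}$ as equality on $D_x$.

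### 5.1 Features and routes

Consider pairs $(x,\theta)$, where $x$ is a variable and $\theta$ is an invariant equivalence relation on $D_x$. Put $(y,\theta')\le(x,\theta)$ if $D_{xy}$ induces a function from $D_x/\theta$ onto $D_y/\theta'$. Any three variables lie in a common scope, so $\le$ is a preorder and these functions compose correctly.

The equivalence classes of this preorder are called *features*. There are finitely many. Each feature $s$ has a sort $D_s$, given by a fixed representative. We identify the variable $x$ with the feature of $(x,=)$. For a set $U$ of variables, ${\downarrow}U$ is the set of features below some member of $U$.

A constraint $C$ with scope $U$ *sees* the features in ${\downarrow}U$. Each $c\in C$ then has a value $s(c)\in D_s$ for every such feature. This value does not depend on which variable above $s$ is used: two such variables lie in a common scope with the representative of $s$. Similarly, the relation $\{(s(c),t(c)):c\in C\}$ is the image of $D_{xy}$ for any variables $x\ge s$ and $y\ge t$, as we can exchange $x$ and $y$ one at a time. In particular, if $s(c)$ determines $t(c)$ on $C$, then $t\le s$.

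**Lemma 11.** If $C$ sees $s$ and $s'$, there is a feature $u\le s,s'$ with the following property. Any two tuples of $C$ with the same $u$-value are joined by a chain in $C$ in which each step preserves the $s$-value or the $s'$-value.

*Proof.* Relate two elements of $D_s$ if they occur in $C$ with the same $s'$-value. The transitive closure of this relation is an invariant equivalence relation, and it defines a feature $u\le s$. Since $s'(c)$ determines $u(c)$, we also have $u\le s'$. ∎

A *route* is a sequence $\pi=(\bar x_0,C_1,\bar x_1,\dots,C_r,\bar x_r)$, with $r\ge0$, in which the scope of $C_i$ contains the faces $\bar x_{i-1}$ and $\bar x_i$. Composing the corresponding projections of the $C_i$ gives a subdirect relation $R_\pi\subseteq D_{\bar x_0}\times D_{\bar x_r}$. This relation preserves the values of the features in
$$Z(\pi)={\downarrow}\bar x_0\cap\dots\cap{\downarrow}\bar x_r.$$
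Call $\pi$ *full* if $R_\pi$ contains all pairs that agree on $Z(\pi)$. Routes with $r=0$ and routes through the empty face are full. A closed route, that is, one with $\bar x_0=\bar x_r$, is *mixing* if some power of it is full.

We record two observations. The first follows from subdirectness and the second from Ramsey's theorem.

- **(R1)** If $\pi$ has a full subroute $\sigma$ with $Z(\sigma)=Z(\pi)$, then $\pi$ is full. In particular, taking powers and rotations does not affect whether a closed route is mixing.
- **(R2)** There is an $M$ such that, among any $M$ marked positions of faces in a route, two bound a closed subroute $\sigma$ with $R_\sigma\circ R_\sigma=R_\sigma$.

**Proposition 12.** Every closed route is mixing.

*Proof.* First suppose that all faces are single variables $x_0,\dots,x_r=x_0$. This case follows the usual reasoning about Prague instances [2, 3]. Passing to a power, assume that $R=R_\pi$ is transitive.

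Since all triples of variables are covered, induction along the route shows that $D_{x_0x_i}$ is contained in the relation of the initial part of $\pi$. Likewise, $D_{x_ix_0}$ is contained in the relation of the final part. Hence
$$(a,b),(a',b)\in D_{x_0x_i}\quad\Longrightarrow\quad(a,a')\in R.\tag{2}$$
In particular, $R$ is reflexive.

Let $b_0,\dots,b_r$ witness $(b_0,b_r)\in R$. For each $i<r$, extend $(b_i,b_{i+1})$ by a value $a_i$ of $x_0$, using a constraint that contains $x_0,x_i,x_{i+1}$. Then $a_0=b_0$ and $a_{r-1}=b_r$, and (2) gives $(a_{i+1},a_i)\in R$. So $R$ is symmetric. By (2), the feature $(x_0,R)$ belongs to $Z(\pi)$, and thus $\pi$ is full.

For the general case, to *thin* an occurrence of a face means to replace it by one of its variables.

**Claim.** Given a non-mixing closed route and a position of a face in it, we can thin one occurrence of that position in a power of the route so that the result is non-mixing.

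To prove the claim, rotate the route $\pi$ so that the position is $\bar x_0$. Choose $m$ such that $R=R_\pi^m$ satisfies $R\circ R=R$. For $v\in\bar x_0$, let $\pi_v$ be $\pi^{2m}$ with its middle face thinned to $v$. Then
$$R_{\pi_v}=R\circ\eta_v\circ R,\qquad Z(\pi_v)=Z(\pi)\cap{\downarrow}v.$$
Suppose all $\pi_v$ are mixing. Then the transitive closure of $R\circ\eta_v\circ R$ is agreement on $Z(\pi)\cap{\downarrow}v$, and so it contains $R^{-1}$. By Theorem 9, $R$ is an equivalence relation. The transitive closure in question is therefore $R\vee\eta_v$, and Lemma 8 gives
$$R=R\vee\bigcap_v\eta_v=\bigcap_v(R\vee\eta_v).$$
The right-hand side is agreement on $Z(\pi)$. So $\pi$ is mixing, a contradiction that proves the claim.

Now choose a non-mixing closed route $\pi$ with $Z(\pi)$ minimal under inclusion. In $\pi^{M+1}$, mark a subroute $\pi^M$. Apply the claim to each face of the marked subroute in turn. After each application, mark the copy of the subroute that contains the newly thinned face. We end with a non-mixing route $\pi^*$ containing a copy of $\pi^M$ in which every face has been thinned.

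Apply (R2) to the boundaries between these $M$ copies of $\pi$.  We get a closed subroute $\sigma$ on single variables with transitive relation, and it is full by the first case. Since $\sigma$ spans a whole thinned copy of $\pi$,
$$Z(\pi^*)\subseteq Z(\sigma)\subseteq Z(\pi).$$
Minimality forces equality. By (R1), $\pi^*$ is full, a contradiction. ∎

**Corollary 13.** Every route can be split into boundedly many full routes by deleting some of its constraints.

*Proof.* Use downward induction on $Z=Z(\pi)$. Partition the sequence of faces into consecutive blocks. Each block is the shortest initial segment of the remainder whose set of common features is exactly $Z$. There may be one incomplete block at the end.

If there are at least $M$ complete blocks, apply (R2) to their first faces. The resulting closed subroute is full by Proposition 12, and it contains a complete block. So $\pi$ is full by (R1).

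Otherwise, split $\pi$ between the blocks and before the last face of each complete block. This gives at most $2M$ routes. Each is a single face or has strictly more common features than $\pi$. ∎

### 5.2 Patterns

We adapt the patterns of [4] so that they can share features and contain constraints of any arity.

**Definition 14.** A *pattern* consists of finitely many *vertices*, labelled by features, and finitely many *cells*, labelled by constraints. A cell $e$ labelled $C$ has one vertex $e_s$ labelled $s$ for each feature $s$ seen by $C$. Every vertex belongs to a cell. We require that $e_s=e'_s$ imply $e_t=e'_t$ for all $t\le s$, and we say that $e_t$ is *below* $e_s$.

A *realization* $\alpha$ assigns values to the vertices so that, for each cell $e$ labelled $C$, some $c\in C$ satisfies $\alpha(e_s)=s(c)$ for all $s$. This $c$ is unique and is denoted by $\alpha(e)$.

A *homomorphism* $h$ maps cells to cells and vertices to vertices, preserves labels, and satisfies $h(e_s)=h(e)_s$. Realizations pull back along homomorphisms. Any set of cells, with its vertices, forms a *subpattern*.

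A *tree pattern* is given by a tree on its cells, in which each edge is labelled by a face contained in the scopes of both ends. Two cells share their $t$-vertex exactly when $t\in{\downarrow}\bar x$ for every label $\bar x$ on the path between them. A realization is then a choice of tuples that agree on the labels of the edges. By minimality, any such choice on a subtree extends to the whole tree.

**Lemma 15.** For every $K$ there is an $N$ with the following property. Any $K$ cells of a tree pattern lie in a subpattern with at most $N$ cells, all of whose realizations extend to the tree pattern.

*Proof.* In the subtree spanned by the given cells, keep those cells and the branching cells. They are connected by at most $2K$ paths, each of which defines a route. On each path, also keep the cells at which Corollary 13 splits the route.

Consecutive kept cells are now separated by a full route $\sigma$, and they share their vertices with labels in $Z(\sigma)$. So every realization of the kept cells extends to the spanned subtree, and then to the whole tree. ∎

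**Lemma 16.** For every $K$ there is an $m$ with the following property. Among any $K$-tuples $u_1,\dots,u_m$ of cells of a tree pattern there are $u_i,u_j$, with $i<j$ and the same labels, such that for every realization $\alpha$ some realization $\beta$ satisfies $\beta(u_i)=\beta(u_j)=\alpha(u_i)$.

*Proof.* We use a standard separation argument for sparse graphs (compare [17]). Take $N$ from Lemma 15 for $2K$ cells, and root the tree. The cells containing a vertex $v$ form a subtree; let $\operatorname{top}(v)$ be its highest cell. Starting from the vertices of $u_i$, repeat the following $N+1$ times: add all vertices of $\operatorname{top}(v)$ for every current vertex $v$. The resulting set $V_i$ has bounded size.

By the sunflower lemma [7], many of the sets $V_i$ have the same pairwise intersection $S$. Among them choose $i<j$ such that $u_i,u_j$ have the same labels and
$$\{(\alpha(u_i),\alpha|_S)\}=\{(\alpha(u_j),\alpha|_S)\},$$
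where $\alpha$ ranges over all realizations. This is possible because there are boundedly many such relations.

Let $P$ be the subpattern given by Lemma 15 for $u_i$ and $u_j$. Call two vertices adjacent if they lie in a common cell of $P$. We claim that every path from a vertex of $u_i$ to a vertex of $u_j$ meets $S$.

We may assume that the path has at most $N$ steps. Follow it from either end, keeping track of the highest cell $e$ containing a vertex visited so far. A new vertex that occurs above $e$ also occurs in the subtree rooted at $e$, so it belongs to $e$. By induction, all vertices of the highest cell meeting the path belong to both $V_i$ and $V_j$. This proves the claim.

Let $Q$ be the set of vertices reachable from $u_j$ by paths avoiding $S$. Given $\alpha$, choose a realization $\gamma$ with $\gamma|_S=\alpha|_S$ and $\gamma(u_j)=\alpha(u_i)$. Use $\gamma$ on $Q$ and $\alpha$ on the other vertices of $P$. Every cell of $P$ meeting $Q$ lies in $Q\cup S$, so this realizes $P$. Extend it to obtain $\beta$. ∎

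### 5.3 Locally tame patterns

A pattern is *tame* if it has a homomorphism to a tree pattern. It is *$N$-tame* if all its subpatterns with at most $N$ cells are tame.

The *boundary* of a set $E$ of cells consists of the vertices that belong both to a cell in $E$ and to a cell outside $E$. It is closed under passing to vertices below. A pattern has *width at most $K$* if its cells can be arranged as the leaves of a rooted binary tree so that the set of cells below any node has at most $K$ boundary vertices. Deleting cells does not increase the width.

The following form of treewidth duality is proved in Appendix A. It is our only use of bounded width.

**Lemma 17.** There is a $K$ such that every non-realizable pattern receives a homomorphism from a non-realizable pattern of width at most $K$.

**Theorem 18.** There is an $N$ such that every $N$-tame pattern is realizable.

*Proof.* Fix $K$ from Lemma 17. Take $m$ large enough for Steps 2 and 4, then $H$ large enough for Step 1, and put $N=2^H$.

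Suppose an $N$-tame pattern is not realizable. Among the non-realizable patterns of width at most $K$ that map to it, choose $Y$ with the fewest cells. Then $Y$ is $N$-tame, and all its proper subpatterns are realizable. It has more than $N$ cells, since tame patterns are realizable.

**Step 1: a chain of boundaries.** The binary tree of $Y$ has a node of height $H$. At most $N$ cells lie below this node, so they form a tame subpattern. A longest downward path from the node gives $H+1$ strictly nested sets of cells.

By the sunflower lemma and the pigeonhole principle, we can select many of these sets, $E_0\subset E_1\subset\cdots$, whose boundaries $B_i$ have the same pairwise intersection $Z$. We can also enumerate the $B_i$ as tuples $b_i$ with the same labels, with the vertices of $Z$ in fixed positions.

For $i<j$, let $Y_{ij}$ consist of the cells of $E_j\setminus E_i$, their vertices, and $Z$. Vertices of $Z$ lying in none of these cells are unconstrained. Every vertex of $(B_i\cup B_j)\setminus Z$ lies in a cell of $Y_{ij}$, and $Y_{ij}$ meets $Y_{jl}$ exactly in $B_j$. Thus the invariant relations
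$$R_{ij}=\{(\alpha(b_i),\alpha(b_j)):\alpha\text{ realizes }Y_{ij}\}$$
satisfy $R_{ij}\circ R_{jl}=R_{il}$. By Ramsey's theorem, we may assume that the sets are $E_0,\dots,E_m$ and that all $R_{ij}$ equal one relation $R$. Then $R\circ R=R$ and $R\subseteq\eta_Z$.

**Step 2: a supply of loops.** For $0<i<m$, let $\mathcal S_i$ be the invariant set of realizations $w$ of $Y_{i-1,i+1}$ such that $w(b_{i+1})\to w(b_{i-1})$. We claim that, for some $i$, the set $\mathcal S_i$ projects onto the entire constraint of every cell of $Y_{i-1,i+1}$.

Suppose not. For each $i=1,4,7,\dots$, choose a cell $e_i$ of $Y_{i-1,i+1}$ and a tuple $c_i$ missed by this projection. Let $h$ map $E_m$ to a tree pattern. Form a tuple from $e_i$ and one cell of $E_m$ for each vertex of $b_{i-1}$. Apply Lemma 16 to the $h$-images of these tuples, obtaining indices $i<j$.

The tree pattern has a realization taking the value $c_i$ on $h(e_i)$. The lemma therefore gives a realization $\beta$ of $E_m$ with $\beta(e_i)=c_i$ and $\beta(b_{j-1})=\beta(b_{i-1})$. Since $i+1<j-1$, we have $\beta(b_{i+1})\to\beta(b_{j-1})$. So $\beta$ restricts to a member of $\mathcal S_i$, a contradiction.

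Fix such an $i$, and write $W=Y_{i-1,i+1}$ and $\mathcal S=\mathcal S_i$. For $w\in\mathcal S$, the tuples $w(b_{i-1}),w(b_i),w(b_{i+1})$ form a closed walk. Hence $\Lambda=\{w(b_i):w\in\mathcal S\}$ consists of loops. The relation $w\preceq w'$ defined by $w(b_i)\to w'(b_i)$ is an invariant preorder on $\mathcal S$.

**Step 3: connecting the loops.** Let $x\in B_i\setminus Z$, and let $Z_x$ be the set of vertices of $Z$ below $x$. We claim that any two members of $\mathcal S$ agreeing on $Z_x$ are joined by a chain with steps in $\preceq$ or $\eta_x$. The proof follows the idea of Jónsson's lemma [12].

Fix values on $Z_x$, and let $\mathcal S'$ be the set of members of $\mathcal S$ taking them. Let $\Gamma$ consist of the polymorphisms that are idempotent on a finite set of representatives of these values. There are finitely many $\Gamma$-invariant preorders on $\mathcal S'$. If the claim fails on $\mathcal S'$, one of them, $\rho$, is maximal subject to containing $\preceq$ and $\eta_x$ and not being all of $\mathcal S'^2$.

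Say that a set $U$ of vertices of $W$ *carries* if $\eta_U\subseteq\rho$ on $\mathcal S'$. The vertex $x$ carries, and the empty set does not.

*(a) Every carrying set contains a carrying vertex.* Suppose $U\cup U'$ carries and $U'$ does not. By maximality, any two members of $\mathcal S'$ are joined by a chain with steps in $\rho$ or $\eta_{U'}$. If they agree on $U$, Lemma 8 gives a chain with steps in $\rho$ or $\eta_{U\cup U'}$. Hence $U$ carries, and (a) follows by induction.

*(b) If carrying vertices $p,p'$ lie in one cell, some vertex below both carries.* Let $q$ be the vertex of this cell given by Lemma 11, and let $w,w'\in\mathcal S'$ agree at $q$. By Step 2, the chain from Lemma 11 lifts to a chain from $w$ to $w'$ in $\mathcal S$ with steps in $\eta_p$ or $\eta_{p'}$. Lemma 8, applied with $\eta_{Z_x}$, moves this chain into $\mathcal S'$. Thus $(w,w')\in\rho$.

Let $Q$ be the set of vertices reachable from $x$ along paths of carrying vertices, where consecutive vertices lie in a common cell of $W$. By repeated use of (b), for each $y\in Q$ there is a carrying vertex $q$ below both $x$ and $y$. If $y\in B_{i-1}\cup B_{i+1}$, then $q$ lies in two different boundaries, so $q\in Z_x$. This would make $\rho$ all of $\mathcal S'^2$. Therefore $Q$ avoids $B_{i-1}\cup B_{i+1}$.

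Let $U$ be the set of all non-carrying vertices, and let $w,w'\in\mathcal S'$ agree on $U$. Define $w''$ to be $w$ on $Q$ and $w'$ elsewhere. Every cell meeting $Q$ lies in $Q\cup U$, so $w''$ realizes $W$. It agrees with $w'$ on both outer boundaries, and hence $w''\in\mathcal S'$. It agrees with $w$ at $x$, and
$$w''(b_i)\to w''(b_{i+1})=w'(b_{i+1})\to w'(b_{i-1})\to w'(b_i).$$
Thus $(w,w')\in\rho$. So $U$ carries, contradicting (a). The claim is proved.

**Step 4: realizing $Y$.** We check the hypotheses of Theorem 10 for $R$ and $\Lambda$. Each $x\in B_i\setminus Z$ lies in a cell of $W$, so Step 2 gives condition (1). In any tuple occurring in $R$, the value at $x$ determines the values on $Z_x$. So Step 3 gives condition (2).

For $1\le j\le m$, choose a realization $\alpha_j$ of $Y$ with one cell of $E_j\setminus E_{j-1}$ deleted. For some $j,l$ with $l\ge j+2$, the restrictions of $\alpha_j$ and $\alpha_l$ to $Z$ lie in the same $G$-orbit. After applying an element of $G$, we may assume that they are equal.

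Both $\alpha_j$ and $\alpha_l$ realize $Y_{j,l-1}$. Theorem 10 gives $\alpha_l(b_j)\to\alpha_j(b_{l-1})$. Use $\alpha_l$ on $E_j$, a witness for this arrow on $Y_{j,l-1}$, and $\alpha_j$ outside $E_{l-1}$. These assignments agree on their common vertices and together realize $Y$, a contradiction. ∎

### 5.4 Assembly

A *spot* of a pattern consists of a nonempty face $\bar x$ and the vertices $(e_x)_{x\in\bar x}$ of a cell $e$ whose scope contains $\bar x$. We say that $e$ *contains* this spot. Different cells may contain the same spot.

A homomorphism $h:X\to Y$ is *$q$-Ramsey* if every $q$-colouring of the spots of $X$ admits a colouring $\chi$ of the spots of $Y$ with the following property: each cell of $Y$ has a preimage all of whose spots $\varphi$ have colour $\chi(h(\varphi))$. Such homomorphisms are closed under composition.

The next lemma is a version of the iterated partite construction. It is proved in Appendix B.

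**Lemma 19.** For all $q,N\ge1$, every $N$-tame pattern receives a $q$-Ramsey homomorphism from an $(N+1)$-tame pattern.

*Proof of Theorem 6.* Let $Y$ be the pattern with one cell for each constraint and one vertex for each feature. It is $1$-tame and has exactly one spot for each nonempty face. Let $q$ be the total number of $G$-orbits on the sets $D_{\bar x}$, and take $N$ from Theorem 18.

Repeated use of Lemma 19 gives an $N$-tame pattern $X$ with a $q$-Ramsey homomorphism to $Y$. By Theorem 18, $X$ has a realization $\alpha$. Colour each spot of $X$ by the orbit of the tuple that $\alpha$ assigns to its face.

For each constraint $C$, let $e$ be the preimage of its cell given by the Ramsey property, and put $c_C=\alpha(e)$. The orbit of $c_C$ on a face is the colour of the corresponding spot of $Y$. It therefore does not depend on $C$. ∎

## 6 Conclusion

Let $\mathbb A$ be a first-order reduct of a $k$-homogeneous $\ell$-bounded structure, with local near unanimity polymorphisms of arity $n$. Two levels of consistency can now be compared.

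1. Solutions can be built greedily after $(n-1,n)$-minimality is established [5].
2. Their existence is already decided by $(k,\max(k+1,\ell))$-minimality, independently of $n$.

The binary case gives a direct counterpart of Barto's theorem for strict width.

**Corollary 20.** If $\mathbb B$ is $2$-homogeneous and $3$-bounded, then every first-order reduct of $\mathbb B$ of bounded strict width has relational width $(2,3)$.

A reduct that does not name all orbits may have smaller width than the bound of Theorem 4, for instance because it is also a reduct of a simpler structure. It would be interesting to know whether the width of each individual reduct of bounded strict width can be read off from its model-complete core.

## Appendix A. Proofs of Theorem 7 and Lemma 17

The first argument is that of [14, Lemma 3.3].

*Proof of Theorem 7.* Take a $(k,\max(k+1,\ell))$-minimal instance, and choose tuples $c_C$ by Theorem 6. By $k$-homogeneity, any two of them lie in the same orbit when restricted to their common variables.

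Put $x\sim y$ if the chosen tuples give $x$ and $y$ the same value. This is an equivalence relation because all triples are covered. On a set of representatives, define a structure by declaring a relation to hold on a tuple if it holds on the image of that tuple under some $c_C$. Every substructure of size at most $\ell$ is embedded into $\mathbb B$ by some $c_C$. So the whole structure has an embedding $a$. Extend $a$ to all variables, constantly on $\sim$-classes.

By homogeneity, $a$ has the chosen orbit on every $k$-tuple of representatives. Replacing one variable of a $k$-tuple by an equivalent variable does not change the chosen orbit, since the at most $k+1$ variables involved lie in one scope. Thus $a$ has the chosen orbit on every face. By $k$-homogeneity, its restriction to the scope of $C$ lies in the orbit of $c_C$, and hence in $C$. ∎

The second argument is the usual proof of treewidth duality [5, 8].

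*Proof of Lemma 17.* Let $\mathbb A$ have relational width $(\kappa,\lambda)$, where we may assume $\lambda\ge2$. Let $X$ be a pattern.

A *diagram* is a finite multigraph of treewidth at most $\lambda$ whose nodes are mapped to cells of $X$. Each edge is labelled by a feature whose vertex is shared by the images of its ends. A diagram defines a pattern mapping to $X$: take a separate cell for each node and, along each edge labelled $s$, identify the vertices with labels at most $s$.

The cells containing any one vertex form a connected subgraph of the diagram. So a binary tree decomposition of the diagram shows that the pattern has width at most $K$, where $K$ is $\lambda+1$ times the number of features. Suppose all these patterns are realizable. We show that $X$ is realizable.

For a set $U$ of at most $\lambda$ cells of $X$, consider the diagrams with a distinguished copy of $U$ inside one bag. Let $Q_U$ consist of the choices of tuples for $U$ that extend to realizations of all these diagrams. Such diagrams can be glued along their copies of $U$, and they define only finitely many relations. Hence a single diagram defines $Q_U$, which is therefore nonempty and invariant.

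If $U'\subseteq U$, then $Q_U$ projects onto $Q_{U'}$. One inclusion follows by regarding the diagram for $U$ as a diagram for $U'$. The other follows by adding isolated nodes for $U\setminus U'$ to the diagram for $U'$.

Introduce a variable $(e,x)$ for each cell $e$ and each $x$ in its scope. The relations $Q_U$ form a $(\kappa,\lambda)$-minimal instance on these variables, so it has a solution. Diagrams with one edge show that this solution gives equal values to shared vertices. It is therefore a realization of $X$. ∎

## Appendix B. Proof of Lemma 19

We use the partite construction of Nešetřil and Rödl [18]. Its iteration to obtain locally tree-like structures is due to Hubička and Nešetřil [10]; see also [11]. We verify that it works for patterns.

Let $Y$ be $N$-tame. Let $X_0$ be the disjoint union of its cells, with the natural map to $Y$. This pattern is tame. We process the spots of $Y$ one at a time, preserving $(N+1)$-tameness.

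**One step.** Suppose we have $h:X\to Y$, and let $\varphi$ be the next spot, with face $\bar x$. For any spot $\psi$ with this face and any $t\in{\downarrow}\bar x$, write $\psi_t$ for the vertex labelled $t$ below it. Let $F$ be the set of spots of $X$ mapped to $\varphi$.

By the Hales–Jewett theorem [9], there is a $p$ such that every $q$-colouring of $F^p$ has a monochromatic combinatorial line. Take a copy $X^L$ of $X$ for each line $L$. Give each vertex $w\in X^L$ with $h(w)=\varphi_t$ an *address* of length $p$. Its $j$-th entry is $w$ if $L$ moves at coordinate $j$, and $\psi_t$ if $L$ has the constant value $\psi$ there. Identify vertices with equal addresses.

Addresses commute with passing to vertices below, so the result $X'$ is a pattern. It maps to $Y$, and each $X^L$ embeds into it. Each point of $F^p$ defines a spot of $X'$, and the spots of $X^L$ over $\varphi$ are those defined by the points of $L$. Hence, for every $q$-colouring, some copy $X^L$ has all its spots over $\varphi$ of one colour.

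After all spots have been processed, backward induction gives a copy of $X_0$ in which the colour of a spot depends only on its image in $Y$. This is the $q$-Ramsey property.

**Tameness.** Assume that $X$ is $(N+1)$-tame, and let $P$ be a set of at most $N+1$ cells of $X'$. Choose a cell $e^\varphi$ of $Y$ containing $\varphi$, and a cell $e^\psi$ of $X$ containing each $\psi\in F$. Let $P_j$ be the set of cells of $P$ whose line moves at $j$. Let $P_{j,\psi}$ be the set of those whose line has the constant value $\psi$ at $j$.

*Case 1: some $P_j$ has at least two cells.* Take the originals in $X$ of the cells of $P_j$, and add $e^\psi$ for each nonempty $P_{j,\psi}$. These are at most $N+1$ cells, so they map to a tree pattern $T$.

For each nonempty $P_{j,\psi}$, the set $h(P_{j,\psi})\cup\{e^\varphi\}$ has at most $N$ cells of $Y$. So it maps to a tree pattern $T_\psi$. Join the image of $e^\varphi$ in $T_\psi$ to the image of $e^\psi$ in $T$ by an edge labelled $\bar x$.

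This defines a homomorphism from $P$ to the resulting tree pattern. Indeed, a vertex shared by different copies is sent, from each of them, to the image in $T$ of the $j$-th entry of its address.

*Case 2: every $P_j$ has at most one cell.* Distinct cells of $P$ then lie in distinct copies, so they share only vertices over the $\varphi_t$.

If $N\ge2$, map each pair $\{h(e),e^\varphi\}$, for $e\in P$, to its own tree pattern. Connect the images of $e^\varphi$ by a path with edges labelled $\bar x$. This gives the required homomorphism.

If $N=1$, we may assume that $P=\{e,e'\}$, with lines $L,L'$. Let $\psi$ be the constant value of $L'$ at a coordinate where $L$ moves, and define $\psi'$ symmetrically. A shared vertex labelled $t$ is $\psi_t$ in the original of $e$, and $\psi'_t$ in the original of $e'$. The pairs $\{e,e^\psi\}$ and $\{e',e^{\psi'}\}$ are tame in $X$. Join their tree patterns by an edge labelled $\bar x$ between the images of $e^\psi$ and $e^{\psi'}$.

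In each case $P$ is tame. ∎
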